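\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cT}{\check{T}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hX}{\widehat{X}}

\begin{document}

\title[Discrete Hamiltonian and propagation operator]
{A short proof of the commutation relation for Takeyama's discrete Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Takeyama's theorem that the propagation operator
of a four-parameter deformation of the affine Hecke algebra of type $GL$
intertwines the discrete Laplacian with an explicit discrete Hamiltonian.
The proof is an induction which removes one particle from a cluster.
It needs no summation formula, and it applies to all values of the parameters
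for which the Hamiltonian is defined.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is a short proof of the relation $HG=G\Delta$,
on which Takeyama \cite{T2} based his algebraic construction of
an integrable stochastic particle system.

The relation has its origin in the Bose gas with delta interaction,
whose eigenfunctions are obtained from those of the Laplacian by Gutkin's propagation operator \cite{G}.
Van Diejen and Emsiz \cite{DE} built a lattice version of this operator from
the polynomial representation of the affine Hecke algebra.
Takeyama applied their method to the divided difference operators of
Lascoux and Sch\"utzenberger \cite{LS}, first with two parameters \cite{T1}
and then with four parameters $\alpha, \beta, \gamma, \delta$ \cite{T2}.
The main theorem of the latter paper \cite[Theorem 3.11]{T2} says that
the resulting propagation operator $G$ intertwines the sum $\Delta$ of the unit shifts on $\mathbb{Z}^{k}$
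with an explicit difference operator $H$.
For suitable parameters, $H-k$ acts on symmetric functions as the generator of a Markov process.
This process generalizes the $q$-Boson system \cite{SW} and
is a continuous time limit of Povolotsky's model \cite{P}.

When $\beta=0$ the particles jump one at a time, and short proofs are known,
both in a periodic setting \cite{T1} and for vector-valued functions \cite{T3}.
The difficulty of the general case is that any number of particles of a cluster can jump together.
The proof in \cite{T2}, the only one that we know, has four steps.
It rewrites $H$ by two polynomial identities established in an appendix,
computes $G(f)$ at the shifted points from explicit reduced words,
evaluates the products of shifts in the rewritten $H$ by a nested recursion,
and sums the result by a third polynomial identity.

We leave $H$ as it is and never evaluate its terms in closed form.
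Write $G(f)(x)$ as the pairing of $f$ with a Laurent polynomial $E_{x}$.
The theorem then says that a certain linear combination of the $E_{y}$ equals $(z_{1}+\cdots+z_{k})E_{x}$.
The part of this combination in which $r$ particles leave a given cluster
obeys a two-term recursion when the first particle of the cluster, say the $n$-th, is removed
(Lemma \ref{lem:recursion}).
It follows that the contribution of the cluster drops by exactly $z_{n}E_{x}$,
and the theorem is obtained by induction.
Beyond the definitions we use only the braid relations, which are needed to define $G$.

Some of the ideas have predecessors.
The duality with Laurent polynomials and the exchange relation in Lemma \ref{lem:exchange}
are adapted from \cite[Sections 4 and 5]{DE},
and the facts on permutations behind the latter also appear in \cite[Section 2.1]{T3}.
For $\beta=0$, Lemma \ref{lem:first} is a recursive form of the key lemma of \cite[Section 5]{T1}.
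Proposition \ref{prop:cluster} plays the role that
the non-commutative binomial formula \cite[Theorem 1]{P} plays in the coordinate Bethe ansatz,
and Lemma \ref{lem:recursion} resembles the branching rules of \cite{B}.
None of these results is assumed below.

Section \ref{sec:2} fixes the notation and recalls the divided difference operators.
In Section \ref{sec:3} we recall the definitions of $H$ and $G$ and prove the theorem.

\section{Divided Difference Operators and Their Duals}\label{sec:2}

\subsection{Preliminaries}

Let $k\ge 2$ and $L:=\bigoplus_{i=1}^{k}\mathbb{Z}v_{i}$.
We write $x_{1}, \ldots, x_{k}$ for the coordinates of $x\in L$, and put
\begin{align*}
L_{+}:=\{x\in L \mid x_{1}\ge\cdots\ge x_{k}\}, \qquad
v_{I}:=\sum_{i\in I}v_{i} \quad (I\subset\{1, \ldots, k\}).
\end{align*}
A \textit{cluster} of $x$ is a maximal set of indices on which $i\mapsto x_{i}$ is constant.

The symmetric group $W=\mathfrak{S}_{k}$ acts on $L$ by $wv_{i}=v_{w(i)}$.
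Let $s_{i}$ be the transposition $(i, i+1)$ and $\ell(w)$ the number of inversions of $w$.
Let $w_{x}$ be the shortest element of $W$ which moves $x$ into $L_{+}$, and put $x^{+}:=w_{x}x$.
Thus $w_{x}$ sorts the coordinates of $x$ and keeps equal coordinates in their original order:
\begin{align}\label{eq:sort}
w_{x}(i)>w_{x}(j) \iff x_{i}<x_{j} \qquad (i<j).
\end{align}
In particular, $w_{x}$ maps each cluster of $x$ increasingly onto a cluster of $x^{+}$,
and the clusters of $x^{+}$ are intervals.

Fix $\alpha, \beta, \gamma, \delta\in\mathbb{C}$ and put
\begin{align*}
q:=1+\beta\gamma-\alpha\delta, \qquad
[n]:=1+q+\cdots+q^{n-1}, \qquad b_{n}:=1+\beta\gamma[n].
\end{align*}
As usual $[0]=0$, $[n]!=[1]\cdots[n]$ and $[0]!=q^{0}=1$.
Since $q^{r}=1+(q-1)[r]$ and $[r+s]=[r]+q^{r}[s]$, we have
\begin{align}\label{eq:b}
b_{r}=q^{r}+\alpha\delta[r], \qquad
b_{r}b_{s}-\alpha\beta\gamma\delta[r][s]=b_{r+s} \qquad (r, s\ge 0).
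\end{align}

\subsection{The operators of Lascoux and Sch\"utzenberger}

The group algebra $\mathbb{C}[L]$, with basis $\{e^{x}\}_{x\in L}$,
is the ring of Laurent polynomials in $z_{i}:=e^{-v_{i}}$ $(1\le i\le k)$.
Put $V_{i}:=\alpha+\beta z_{i}$.
For $1\le i<k$, the operator $\cT_{i}$ acts on $\mathbb{C}[L]$ from the right by
\begin{align*}
P\cT_{i}:=P^{s_{i}}+\frac{V_{i}\,(\gamma+\delta z_{i+1})}{z_{i+1}-z_{i}}\,(P-P^{s_{i}}),
\end{align*}
where $P^{s_{i}}$ is $P$ with $z_{i}$ and $z_{i+1}$ interchanged.
Together with multiplication by $z_{i}^{\pm1}$, these operators form
the polynomial representation of the deformed affine Hecke algebra of \cite{T2}.

By \cite{LS} they satisfy $\cT_{i}\cT_{i+1}\cT_{i}=\cT_{i+1}\cT_{i}\cT_{i+1}$ and
$\cT_{i}\cT_{j}=\cT_{j}\cT_{i}$ for $|i-j|>1$.
So $\cT_{w}:=\cT_{i_{1}}\cdots\cT_{i_{r}}$ is the same for all reduced words $w=s_{i_{1}}\cdots s_{i_{r}}$.
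It is immediate from the definition that $\cT_{i}$ fixes every $s_{i}$-invariant Laurent polynomial,
that it commutes with multiplication by any such polynomial, and that
\begin{align}\label{eq:cross}
(z_{i+1}P)\cT_{i}=z_{i}\,(P\cT_{i})+V_{i}\,(\gamma+\delta z_{i+1})P.
\end{align}

Let $F(L)$ be the space of functions $L\to\mathbb{C}$, paired with $\mathbb{C}[L]$ by $(e^{x}, f):=f(x)$.
The operators $\hX_{i}$ and $\hT_{w}$ on $F(L)$ are defined by duality:
\begin{align*}
(P, \hX_{i}f)=(z_{i}P, f), \qquad (P, \hT_{w}f)=(P\cT_{w}, f).
\end{align*}
Thus $(\hX_{i}f)(x)=f(x-v_{i})$. We put $\Delta:=\hX_{1}+\cdots+\hX_{k}$.

\section{The Hamiltonian and the Propagation Operator}\label{sec:3}

\subsection{The Hamiltonian}

From now on we suppose that $b_{1}, \ldots, b_{k-1}$ are non-zero.
No other condition is placed on the parameters.

Let $d_{i}^{+}(x)$ and $d_{i}^{-}(x)$ be the numbers of indices $p>i$ and $p<i$, respectively,
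such that $x_{p}=x_{i}$.
The discrete Hamiltonian of \cite{T2} is the operator on $F(L)$ given by
\begin{align*}
(Hf)(x):=&-\alpha\gamma\sum_{j=1}^{k}\frac{[d_{j}^{+}]}{1+\beta\gamma[d_{j}^{+}]}\,f(x) \\
&+\sum_{r=1}^{k}\,
\sum_{\substack{j_{1}<\cdots<j_{r} \\ x_{j_{1}}=\cdots=x_{j_{r}}}}
\frac{(-\beta\delta)^{r-1}[r-1]!\;q^{\sum_{p=1}^{r}d_{j_{p}}^{-}-r(r-1)/2}}
{\prod_{p=0}^{r-1}(1+\beta\gamma[d_{j_{1}}^{+}+d_{j_{1}}^{-}-p])}\,
f(x-v_{\{j_{1}, \ldots, j_{r}\}}),
\end{align*}
where $d_{j}^{\pm}=d_{j}^{\pm}(x)$.

Let us collect the terms by clusters.
On a cluster $J$ of size $m$, the number $d_{j}^{+}$ runs through $0, \ldots, m-1$,
and $d_{j}^{+}+d_{j}^{-}=m-1$.
The exponent of $q$ attached to $I=\{j_{1}, \ldots, j_{r}\}\subset J$ is
\begin{align*}
\iota(I, J):=\#\{(j, i) \mid j\in J\setminus I, \ i\in I, \ j<i\}.
\end{align*}
Therefore
\begin{align}\label{eq:H}
(Hf)(x)=\sum_{J}\sum_{I\subset J}c_{|J|, |I|}\,q^{\iota(I, J)}f(x-v_{I}),
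\end{align}
where $J$ runs over the clusters of $x$ and
\begin{align*}
c_{m, 0}:=-\alpha\gamma\sum_{d=0}^{m-1}\frac{[d]}{b_{d}}, \qquad
c_{m, r}:=\frac{(-\beta\delta)^{r-1}[r-1]!}{b_{m-1}b_{m-2}\cdots b_{m-r}} \quad (1\le r\le m).
\end{align*}
In particular $c_{0, 0}=0$.

\subsection{The propagation operator}

\begin{defn}
The \textit{propagation operator} $G$ on $F(L)$ is given by $G(f)(x):=(\hT_{w_{x}}f)(x^{+})$.
Equivalently,
\begin{align*}
G(f)(x)=(E_{x}, f), \qquad \text{where} \quad E_{x}:=e^{x^{+}}\cT_{w_{x}}\in\mathbb{C}[L].
\end{align*}
\end{defn}

We have $E_{x}=e^{x}$ for $x\in L_{+}$.
The following lemma reduces every computation to this case.

\begin{lem}\label{lem:exchange}
Let $x\in L$.

(1)\, If $x_{i}\ge x_{i+1}$, then $E_{s_{i}x}=E_{x}\cT_{i}$.

(2)\, For every $I\subset\{1, \ldots, k\}$ we have $E_{x-v_{I}}=E_{x^{+}-v_{w_{x}(I)}}\cT_{w_{x}}$.
\end{lem}

\begin{proof}
(1)\, By \eqref{eq:sort}, $\ell(w_{x}s_{i})=\ell(w_{x})+1$, so $E_{x}\cT_{i}=e^{x^{+}}\cT_{w_{x}s_{i}}$.
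If $x_{i}>x_{i+1}$, then $w_{x}s_{i}=w_{s_{i}x}$, and we are done.
If $x_{i}=x_{i+1}$, put $j:=w_{x}(i)$.
Then $w_{x}(i+1)=j+1$, so $w_{x}s_{i}=s_{j}w_{x}$ and $s_{j}x^{+}=x^{+}$.
Hence $E_{x}\cT_{i}=e^{x^{+}}\cT_{j}\cT_{w_{x}}=E_{x}$.

(2)\, We use induction on $\ell(w_{x})$, the case $x\in L_{+}$ being trivial.
Choose $i$ with $x_{i}<x_{i+1}$ and put $x':=s_{i}x$.
As above, $w_{x}=w_{x'}s_{i}$ and $\ell(w_{x})=\ell(w_{x'})+1$.
The point $y:=x'-v_{s_{i}(I)}$ satisfies $y_{i}\ge x'_{i}-1\ge x'_{i+1}\ge y_{i+1}$.
So $E_{x-v_{I}}=E_{y}\cT_{i}$ by (1), and it remains to apply the induction hypothesis to $x'$ and $s_{i}(I)$.
\end{proof}

\subsection{The commutation relation}

\begin{thm}[{\cite[Theorem 3.11]{T2}}]\label{thm:main}
We have $HG=G\Delta$.
In particular, $\Delta f=\lambda f$ implies $HG(f)=\lambda G(f)$.
\end{thm}

We begin with the jump of a single particle.

\begin{lem}\label{lem:first}
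Let $y\in L$ and $1\le n\le k$ be such that $y_{i}\ge y_{n}$ for all $i<n$ and $y_{j}\le y_{n}$ for all $j>n$.
Let $j_{1}<\cdots<j_{s}$ be the indices $j>n$ with $y_{j}=y_{n}$. Then
\begin{align}\label{eq:first}
E_{y-v_{n}}=z_{n}E_{y}+V_{n}\sum_{p=1}^{s}q^{p-1}\bigl(\gamma E_{y}+\delta E_{y-v_{j_{p}}}\bigr).
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:sort}, no inversion of $w_{y}$ involves $n$.
So $w_{y}$ fixes $n$, sends $j_{p}$ to $n+p$, and has neither $s_{n-1}$ nor $s_{n}$ in its reduced words.
Hence $\cT_{w_{y}}$ commutes with multiplication by $z_{n}$, and by Lemma \ref{lem:exchange} (2)
it carries \eqref{eq:first} for $y^{+}$ to \eqref{eq:first} for $y$.
We may thus assume that $y\in L_{+}$ and $j_{p}=n+p$.

We use induction on $s$.
If $s=0$, then $y-v_{n}\in L_{+}$ and both sides are $z_{n}e^{y}$.
If $s>0$, the induction hypothesis for $y$ and $n+1$ reads
\begin{align*}
E_{y-v_{n+1}}=z_{n+1}E_{y}+V_{n+1}R, \qquad
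R:=\sum_{p=2}^{s}q^{p-2}\bigl(\gamma E_{y}+\delta E_{y-v_{n+p}}\bigr).
\end{align*}
Apply $\cT_{n}$ to this equality.
By Lemma \ref{lem:exchange} (1), $\cT_{n}$ sends $E_{y-v_{n+1}}$ to $E_{y-v_{n}}$ and fixes $E_{y}$ and $R$.
By \eqref{eq:cross},
\begin{align*}
(V_{n+1}R)\cT_{n}=V_{n}\,(1+\beta\gamma+\beta\delta z_{n+1})R=V_{n}\,(q+\delta V_{n+1})R.
\end{align*}
Using \eqref{eq:cross} also for $z_{n+1}E_{y}$, we get
\begin{align*}
E_{y-v_{n}}&=z_{n}E_{y}+V_{n}\bigl((\gamma+\delta z_{n+1})E_{y}+(q+\delta V_{n+1})R\bigr) \\
&=z_{n}E_{y}+V_{n}\bigl(\gamma E_{y}+\delta E_{y-v_{n+1}}+qR\bigr),
\end{align*}
which is \eqref{eq:first}.
\end{proof}

For $x\in L$, $J\subset\{1, \ldots, k\}$ and $r\in\mathbb{Z}$, put
\begin{align*}
S_{r}^{x}(J):=\sum_{I\subset J, \ |I|=r}q^{\iota(I, J)}E_{x-v_{I}}.
\end{align*}
This is $E_{x}$ for $r=0$, and it is zero unless $0\le r\le|J|$.
By a \textit{tail} of $x\in L_{+}$ we mean a final segment of one of its clusters.
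The empty set and the clusters themselves are tails.

\begin{lem}\label{lem:recursion}
Let $J$ be a tail of $x\in L_{+}$ of size $m\ge1$, and put $n:=\min J$ and $J':=J\setminus\{n\}$.
Then for $0\le r\le m$ we have
\begin{align*}
S_{r}^{x}(J)=\bigl(b_{r}+\beta\delta[r]z_{n}\bigr)S_{r}^{x}(J')
+\bigl(\alpha\gamma[m-r]+b_{m-r}z_{n}\bigr)S_{r-1}^{x}(J').
\end{align*}
\end{lem}

\begin{proof}
The subsets of $J$ which omit $n$ contribute $q^{r}S_{r}^{x}(J')$ to the left side.
The others are the sets $I\cup\{n\}$ with $I\subset J'$ and $|I|=r-1$, and their weights are $q^{\iota(I, J')}$.
Lemma \ref{lem:first} applies to $y=x-v_{I}$,
and $j_{1}<\cdots<j_{m-r}$ are the elements of $J'\setminus I$.
So these subsets contribute
\begin{align*}
\bigl(z_{n}+\gamma[m-r]V_{n}\bigr)S_{r-1}^{x}(J')
+\delta V_{n}\sum_{I}\sum_{p=1}^{m-r}q^{\iota(I, J')+p-1}E_{x-v_{I\cup\{j_{p}\}}}.
\end{align*}
For $K=I\cup\{j_{p}\}$ the definition of $\iota$ gives
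\begin{align*}
\iota(I, J')+p-1=\iota(K, J')+\#\{i\in K \mid i>j_{p}\}.
\end{align*}
When $K$ is fixed and $j_{p}$ runs through $K$, the last term runs through $0, \ldots, r-1$.
Hence the double sum is $[r]S_{r}^{x}(J')$, and
\begin{align*}
S_{r}^{x}(J)=\bigl(q^{r}+\delta[r]V_{n}\bigr)S_{r}^{x}(J')+\bigl(z_{n}+\gamma[m-r]V_{n}\bigr)S_{r-1}^{x}(J').
\end{align*}
Now insert $V_{n}=\alpha+\beta z_{n}$ and use the first equality in \eqref{eq:b}.
\end{proof}

\begin{prop}\label{prop:cluster}
If $J$ is a tail of $x\in L_{+}$ of size $m$, then
\begin{align*}
\sum_{r=0}^{m}c_{m, r}S_{r}^{x}(J)=\Bigl(\sum_{j\in J}z_{j}\Bigr)E_{x}.
\end{align*}
\end{prop}

\begin{proof}
Both sides vanish for $m=0$. Let $m\ge1$.
By Lemma \ref{lem:recursion} the left side is $\sum_{r=0}^{m-1}C_{r}S_{r}^{x}(J')$, where
\begin{align*}
C_{r}=c_{m, r}\bigl(b_{r}+\beta\delta[r]z_{n}\bigr)+c_{m, r+1}\bigl(\alpha\gamma[s]+b_{s}z_{n}\bigr),
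\qquad s=m-1-r.
\end{align*}
Since $c_{m, 1}=1/b_{m-1}$, we have $C_{0}=c_{m-1, 0}+z_{n}$.
For $r\ge1$ we have $c_{m, r+1}=-\beta\delta[r]\,c_{m, r}/b_{s}$.
So the terms with $z_{n}$ cancel, and \eqref{eq:b} gives
\begin{align*}
C_{r}=c_{m, r}\,\frac{b_{r}b_{s}-\alpha\beta\gamma\delta[r][s]}{b_{s}}
=c_{m, r}\,\frac{b_{m-1}}{b_{m-1-r}}=c_{m-1, r}.
\end{align*}
The left side is therefore $z_{n}E_{x}+\sum_{r=0}^{m-1}c_{m-1, r}S_{r}^{x}(J')$.
As $J'$ is a tail of $x$, the proposition follows by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\in L$ and $Z:=z_{1}+\cdots+z_{k}$.
By \eqref{eq:H} we have
\begin{align*}
(HG(f))(x)=(h_{x}, f), \qquad h_{x}:=\sum_{J}\sum_{r=0}^{|J|}c_{|J|, r}S_{r}^{x}(J),
\end{align*}
where $J$ runs over the clusters of $x$.
Since $w_{x}$ maps each cluster of $x$ increasingly onto a cluster of $x^{+}$,
Lemma \ref{lem:exchange} (2) gives $h_{x}=h_{x^{+}}\cT_{w_{x}}$.
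Summing Proposition \ref{prop:cluster} over the clusters of $x^{+}$, we get $h_{x^{+}}=Ze^{x^{+}}$.
As $Z$ is symmetric, multiplication by $Z$ commutes with $\cT_{w_{x}}$, and so $h_{x}=ZE_{x}$.
Hence
\begin{equation*}
(HG(f))(x)=(ZE_{x}, f)=(E_{x}, \Delta f)=G(\Delta f)(x). \qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{B}
A. Borodin,
On a family of symmetric rational functions,
\textit{Adv. Math.} \textbf{306} (2017), 973--1018; arXiv:1410.0976.

\bibitem{DE}
J. F. van Diejen and E. Emsiz,
Unitary representations of affine Hecke algebras related to Macdonald spherical functions,
\textit{J. Algebra} \textbf{354} (2012), 180--210; arXiv:1209.3291.

\bibitem{G}
E. Gutkin,
Integrable systems with delta-potential,
\textit{Duke Math. J.} \textbf{49} (1982), 1--21.

\bibitem{LS}
A. Lascoux and M.-P. Sch\"utzenberger,
Symmetrization operators on polynomial rings,
\textit{Funct. Anal. Appl.} \textbf{21} (1987), 324--326.

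\bibitem{P}
A. M. Povolotsky,
On the integrability of zero-range chipping models with factorized steady states,
\textit{J. Phys. A} \textbf{46} (2013), 465205; arXiv:1308.3250.

\bibitem{SW}
T. Sasamoto and M. Wadati,
Exact results for one-dimensional totally asymmetric diffusion models,
\textit{J. Phys. A} \textbf{31} (1998), 6057--6071.

\bibitem{T1}
Y. Takeyama,
A discrete analogue of periodic delta Bose gas and affine Hecke algebra,
\textit{Funkcial. Ekvac.} \textbf{57} (2014), 107--118; arXiv:1209.2758.

\bibitem{T2}
Y. Takeyama,
A deformation of affine Hecke algebra and integrable stochastic particle system,
\textit{J. Phys. A} \textbf{47} (2014), 465203; arXiv:1407.1960.

\bibitem{T3}
Y. Takeyama,
Algebraic construction of multi-species $q$-Boson system,
preprint (2015), arXiv:1507.02033.

\end{thebibliography}

\end{document}
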